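\documentclass[11pt]{article}
\usepackage{amsmath,amssymb}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{definition}[theorem]{Definition}
\newcommand{\Z}{{\mathbb Z}}
\newcommand{\CC}{{\mathcal C}}
\newcommand{\TT}{{\mathcal T}}
\newcommand{\LL}{{\mathcal L}}
\newcommand{\ot}{\otimes}
\newcommand{\lra}{\longrightarrow}
\newcommand{\Sk}{{\rm Sk}}

\begin{document}
\title{Theta functions, simple objects and the finite type condition}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle
\tableofcontents

\section{Introduction, definitions and a first example}

There are two general sources of positive bases in cluster algebras. The first is geometric. Gross, Hacking, Keel and Kontsevich \cite{GHKK} constructed the {\it theta functions}, which are parametrised by tropical points as predicted in \cite{FG}. The second is categorical. In a {\it monoidal categorification}, introduced by Hernandez and Leclerc \cite{HL}, the cluster algebra is the Grothendieck ring of an abelian monoidal category, and the basis consists of the simple objects.

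Can the theta functions be the simple objects of some category? For a surface they are the bracelets \cite{MQ}, and in this case the question was raised by D.~Thurston \cite[Section 1.1]{T}. He asked for a monoidal categorification explaining the positivity of the bracelets, or of the bands, by direct sums or by composition series.

We show that for {\it every cluster algebra of infinite type} there is no such abelian category. This holds for all skew-symmetrizable exchange matrices and all geometric coefficients, with or without a quantum grading. We assume only that objects have finite length and that the tensor product is exact. In particular we use no duals, no $R$-matrices and no ground field. This matters, since the categories of \cite{HL} and \cite{KKKO2} are not closed under duals.

\vskip 2mm
In almost all known categorifications the simple objects form the common triangular basis, see the survey \cite{Q}. For a surface this is the basis of bands \cite{QS}, which differs from the basis of bracelets. These results concern particular categories, and leave the existence of others open. Positivity gives no obstruction: theta functions have positive structure constants \cite{GHKK}, as do skew-symmetric quantum theta functions \cite{DM} and quantum bracelets \cite{Pos}. For constructions aimed at Thurston's question see \cite{QW}, \cite{AKS}.

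\subsection{Theta functions}\label{s11}

A seed consists of variables $x_1,\dots,x_m$ and an integral $m\times n$ matrix $B=(b_{ik})$ whose top $n\times n$ part is skew-symmetrizable. The variables $x_{n+1},\dots,x_m$ are frozen. We count them as cluster variables and do not invert them. Put $[a]_+=\max(a,0)$. The exchange relations are
$$
x_kx_k'=\prod_i x_i^{[b_{ik}]_+}+\prod_i x_i^{[-b_{ik}]_+},\qquad k\le n.
$$
A {\it cluster monomial} is a monomial, with non-negative exponents, in the variables of one cluster. The cluster algebra is of {\it finite type} if it has finitely many cluster variables.

Let $\widehat y_k=\prod_i x_i^{b_{ik}}$. For $g\in\Z^m$ the theta function is
$$
\vartheta_g=x^gF_g(\widehat y_1,\dots,\widehat y_n).
$$
Here $F_g(y_1,\dots,y_n)$ is a generating series of broken lines. It has non-negative integral coefficients and constant term $1$. We consider only those $g$ for which $F_g$ is a polynomial. We use the following facts from \cite{GHKK}, see Proposition 3.6 and Theorems 0.3, 4.9, 7.5 there.

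\vskip 2mm
i) Cluster monomials are theta functions. For $x_i$ the polynomial $F_g$ is $1$, and for $x_k'$ it is $1+y_k$.

ii) There are integers $\alpha(g,h;e)\ge0$, almost all zero, such that
\begin{equation}\label{prod}
F_gF_h=\sum_{e\in\Z^n_{\ge0}}\alpha(g,h;e)\,y^eF_{g+h+Be},
\qquad
\vartheta_g\vartheta_h=\sum_e\alpha(g,h;e)\,\vartheta_{g+h+Be}.
\end{equation}

iii) The set of theta functions and their multiplication rule do not depend on the initial seed.

\vskip 2mm
Denote by $\TT$ the set of theta functions which occur when products of cluster variables are expanded by (\ref{prod}). Its $\Z$-span $\Z\TT$ is a subring of $\Z[x_1^{\pm1},\dots,x_m^{\pm1}]$ containing the cluster algebra.

\subsection{Theta categorifications: the main theorem}

Throughout, a {\it monoidal category} $\CC$ is an essentially small abelian category, with objects of finite length, equipped with a monoidal structure exact in each variable.

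To include quantum gradings we fix an invertible object ${\bf q}$ such that ${\bf q}\ot Y\cong Y\ot{\bf q}$ for all $Y$. In the ungraded case ${\bf q}$ is the unit. Tensoring by a power of ${\bf q}$ is called a {\it shift}. Let $K(\CC)$ be the Grothendieck ring modulo the relations $[{\bf q}\ot Y]=[Y]$. It has a basis given by the simple objects up to shift. The {\it class} of an object always means its class in $K(\CC)$.

\begin{definition}\label{def}
A {\rm theta categorification} is a monoidal category $\CC$ with an embedding of rings $\Z\TT\subset K(\CC)$ such that every element of $\TT$ is the class of a simple object.
\end{definition}

This asks for less than the usual notion. For example, let $B$ have rank $n$, so that the theta functions are linearly independent. Suppose that $K(\CC)$ is the cluster algebra, the upper cluster algebra, or a ring in between, and that the classes of the simple objects are theta functions. Expanding a product of cluster variables in two ways, we see that $\CC$ is a theta categorification.

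\begin{theorem}\label{main}
A cluster algebra which has a theta categorification is of finite type.
\end{theorem}

Since $K(\CC)$ forgets the grading, the theorem also applies to any basis of a quantum cluster algebra which specializes to the theta basis, such as the one of \cite{DM}.

For a Dynkin quiver of type $A$, $D$ or $E$ with suitable frozen variables there is a categorification whose simple objects are exactly the cluster monomials \cite{HL}, \cite{N}. The matrix $B$ there has rank $n$. So the theorem implies

\begin{corollary}
Let the exchange matrix be skew-symmetric. A theta categorification exists for some choice of frozen variables if and only if the cluster algebra is of finite type.
\end{corollary}

We do not address the existence in types $B$, $C$, $F$, $G$.

\subsection{An example: the Kronecker seed}

Here the cluster variables $\xi_j$, $j\in\Z$, satisfy $\xi_{j-1}\xi_{j+1}=\xi_j^2+1$. Let $z=(\xi_{1}+\xi_{-1})/\xi_0$, and define $T_d$ by $T_d(s+s^{-1})=s^d+s^{-d}$. The theta functions are the cluster monomials and the elements $T_d=T_d(z)$, $d\ge1$, see \cite{SZ}, \cite{LLZ}, \cite{CGM}. Suppose that they are all simple, and write an object by its class.

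Since $zT_2=T_3+z$, the factor $z$ is a subobject or a quotient of $z\ot T_2$. One has
$$
\xi_0z=\xi_1+\xi_{-1},\qquad T_2\xi_0^2=\xi_1^2+\xi_{-1}^2+2 .
$$
So $\xi_0\ot z\ot T_2\ot\xi_0^2$ has two subquotients of length two:
$$
[\xi_1\ot\xi_{-1}^2]=\xi_0^2\xi_{-1}+\xi_{-1},\qquad
[\xi_{-1}\ot\xi_{1}^2]=\xi_0^2\xi_{1}+\xi_{1}.
$$
In each of them the first term comes from the factor $z$, and the second from $T_3$. Hence the first terms are both subobjects, or both quotients. But we prove in Section \ref{s2} that these two extensions are non-split and go in opposite directions.

\subsection{Skein algebras of surfaces}

Let $\Sigma$ be a compact connected oriented surface, possibly with marked points on the boundary. Let $\Sk(\Sigma)$ be its Kauffman bracket skein algebra at $q=1$, as in \cite{T}. It has a basis of simple multicurves. Replacing each maximal family of $d$ parallel loops $\gamma$ by $T_d(\gamma)$, we get the basis of {\it bracelets}.

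\begin{theorem}\label{surf}
Suppose that one of the following holds.

a) The boundary is non-empty, each of its components has a marked point, and $\Sigma$ is not a disc.

b) There are no marked points, the genus is positive, and $\Sigma$ is not the closed torus.

\noindent
Then there is no monoidal category $\CC$ with $K(\CC)=\Sk(\Sigma)$ in which the bracelets are the classes of the simple objects.
\end{theorem}

For these surfaces this answers the bracelets case of Thurston's question in its composition series form, for both the classical and the quantum skein algebra.

\vskip 2mm
{\bf Remark}. The closed torus has to be excluded. Consider finite dimensional $\Z^2$-graded vector spaces over ${\mathbb F}_2$ with an involution sending degree $\gamma$ to degree $-\gamma$. The simple objects are the unit and one object for each pair $\pm\gamma\ne0$. They multiply by the product-to-sum formula of \cite{FrG} at $q=1$. Replacing $\Z^2$ by $\Z$, we see that the ring $\Z[z]$ with the basis $1,T_1,T_2,\dots$ carries no obstruction by itself.

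\subsection{Plan of the proof}

In Section \ref{s2} we show that associativity alone forces an exchange relation to be a non-split extension. In Section \ref{s3} we find, in every rank two subseed of infinite type, a substitute for the identity $zT_2=T_3+z$. Theorem \ref{main} is proved in Section \ref{s4}, and Theorem \ref{surf} in Section \ref{s5}.

\section{Exchange relations in a monoidal category}\label{s2}

In this section $K(\CC)$ contains a cluster algebra, and the cluster monomials are classes of simple objects. Fix an exchange relation
$$
xx'=f+f',\qquad f\ne f'.
$$
A monomial in the variables common to the two clusters is called {\it neutral}. Thus $f,f'$ are neutral, and if $w$ is neutral then $wx^k$ and $wx'^{\,k}$ are classes of simple objects for all $k\ge0$.

Choose simple objects $X,X'$ of classes $x,x'$. The products $X\ot X'$ and $X'\ot X$ have length two. We suppress the associativity constraints. By exactness, tensor products of subobjects are subobjects.

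For quiver Hecke algebras the results below are consequences of the theory of $R$-matrices \cite{KKKO1}, \cite{KKKO2}. Our point is that they need no extra structure.

\subsection{The two products have opposite socles}

\begin{lemma}\label{slide}
The objects $X\ot X'$ and $X'\ot X$ cannot both have a subobject of class $f$.
\end{lemma}

{\bf Proof}. Let $F_1\subset X\ot X'$ and $F_2\subset X'\ot X$ be such subobjects. The object $X\ot X'\ot X$ has class $xf+xf'$. So $xf$ occurs in it once, and it has at most one subobject of this class. The same holds for $X'\ot X\ot X'$ and $x'f$. Therefore we have equalities of subobjects
$$
F_1\ot X=X\ot F_2,\qquad F_2\ot X'=X'\ot F_1 .
$$
Put $Y=X\ot X'$. Inside $Y\ot Y$ we get
$$
F_1\ot Y=X\ot F_2\ot X'=Y\ot F_1 .
$$
Apply the projection $Y\ot Y\to (Y/F_1)\ot Y$. It kills the left hand side. It maps the right hand side onto $(Y/F_1)\ot F_1$, which has class $f'f\ne0$. This contradiction proves the lemma.

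\vskip 2mm
The lemma also applies to $f'$. Each of the two products has a simple subobject. So one of them has simple socle of class $f$, the other has simple socle of class $f'$, and neither splits.

\subsection{Products of powers}

\begin{proposition}\label{socle}
Suppose that $X\ot X'$ has a subobject of class $f$. Let $Y,Y'$ be simple objects of classes $wx^k$, $w'x'^{\,l}$, where $w,w'$ are neutral. Put $r=\min(k,l)$. Then every simple quotient of $Y'\ot Y$, and every simple subobject of $Y\ot Y'$, has class
$$
ww'f^r\,x^{k-r}x'^{\,l-r}.
$$
\end{proposition}

{\bf Proof}. By the hypothesis and Lemma \ref{slide} there are a monomorphism and an epimorphism
$$
\iota:F_1\lra X\ot X',\qquad \pi:X'\ot X\lra F_2,\qquad [F_1]=[F_2]=f.
$$
We use them as one would use the two structure maps of a duality. The composition
$$
\beta=(\pi\ot X')\circ(X'\ot\iota):\ X'\ot F_1\lra F_2\ot X'
$$
is a map of simple objects. It is non-zero, since the image of $X'\ot\iota$ has class $x'f$, while the kernel of $\pi\ot X'$ is simple of class $x'f'$. So $\beta$ is an isomorphism.

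Let us prove the claim about quotients for $l\le k$, by induction on $l$. Up to a shift, $Y'$ is the product of $X'^{\ot l}$ and a simple object of class $w'$. Moving the latter into $Y$, we may assume that $Y'=X'^{\ot l}$. The case $l=0$ is trivial.

Let $l\ge1$, put $N=X'^{\ot(l-1)}\ot Y$, and let $\varphi:X'\ot N\to S$ be an epimorphism onto a simple object. The class of $S$ is one of the monomials in $w(f+f')^lx^{k-l}$. So $X\ot S$ and $F_2\ot S$ are simple. Set
$$
\psi=(X\ot\varphi)\circ(\iota\ot N):\ F_1\ot N\lra X\ot S .
$$
By functoriality of the tensor product,
$$
(\pi\ot S)\circ(X'\ot\psi)=(F_2\ot\varphi)\circ(\beta\ot N).
$$
The right hand side is an epimorphism onto $F_2\ot S\ne0$. Thus $\psi\ne0$, and $X\ot S$ is a simple quotient of $F_1\ot N$.

The simple objects $F_1\ot X'^{\ot(l-1)}$ and $X'^{\ot(l-1)}\ot F_1$ have the same class. So up to a shift $F_1\ot N\cong X'^{\ot(l-1)}\ot(F_1\ot Y)$. By induction $x[S]=wf^lx^{k-l+1}$, as required.

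The other cases follow by symmetry. In the category with the reversed tensor product the pair $(X',X)$ satisfies the hypothesis. This gives the claim about quotients for $k\le l$. Thanks to $\pi$, the pair $(X',X)$ also satisfies the hypothesis in the opposite category. This gives the claim about subobjects. The proposition is proved.

\section{Theta functions of a rank two subseed}\label{s3}

Consider a seed with $b=|b_{12}|>0$ and $c=|b_{21}|>0$. The first two exchange relations can be written as
\begin{equation}\label{exch}
x_1x_1'=f_1(1+v),\qquad x_2x_2'=f_2(1+u).
\end{equation}
Here $f_1,f_2$ are monomials in $x_3,\dots,x_m$, and $u/x_1^b$, $v/x_2^c$ are Laurent monomials in the same variables. One has $u=\widehat y_2^{\,\pm1}$ and $v=\widehat y_1^{\,\mp1}$.

\subsection{Greedy elements}

We recall a construction of Lee, Li and Zelevinsky \cite{LLZ}. Given $(a_1,a_2)\in\Z^2$, put $e(0,0)=1$. For all other $p,q\ge0$ let $e(p,q)$ be the larger of the two numbers
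\begin{equation}\label{rec}
\begin{split}
&\sum_{k=1}^p(-1)^{k-1}e(p-k,q)\binom{[a_2-cq]_++k-1}{k},\\
&\sum_{k=1}^q(-1)^{k-1}e(p,q-k)\binom{[a_1-bp]_++k-1}{k}.
\end{split}
\end{equation}
The first sum vanishes if $a_2\le cq$, and the second if $a_1\le bp$. Set
$$
\Phi_{a_1,a_2}(u,v)=\sum_{p,q\ge0} e(p,q)\,u^pv^q .
$$
By \cite[Theorem 1.7]{LLZ} this is a polynomial with non-negative coefficients, and the {\it greedy elements} $x_1^{-a_1}x_2^{-a_2}\Phi_{a_1,a_2}(x_1^b,x_2^c)$ form a basis of the coefficient-free rank two cluster algebra. By the main theorem of \cite{CGM} they are exactly its theta functions. Since they are Laurent polynomials in $x_1,x_2'$,
\begin{equation}\label{div}
\mbox{the coefficient of $v^q$ in $\Phi_{a_1,a_2}$ is divisible by $(1+u)^{[a_2-cq]_+}$ in $\Z[u]$.}
\end{equation}

Let $\mu$ be a Laurent monomial in $x_1,\dots,x_m$ in which $x_1,x_2$ have exponents $-a_1,-a_2$. We call $(a_1,a_2)$ its {\it denominator}, and put
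$$
G(\mu)=\mu\,\Phi_{a_1,a_2}(u,v).
$$
Let $\LL$ be the set of those $\vartheta_g\in\TT$ for which $F_g$ involves only $y_1,y_2$.

\begin{lemma}\label{local}
a) A product of elements of $\LL$ is a sum of elements of $\LL$.

b) Every element of $\LL$ has the form $G(\mu)$.

c) For any $a_1,a_2\ge0$ there is a $\mu$ with denominator $(a_1,a_2)$ such that $G(\mu)\in\LL$.
\end{lemma}

{\bf Proof}. a) All coefficients in the first formula of (\ref{prod}) are non-negative. So if the left hand side does not involve $y_3,\dots,y_n$, then no term on the right does.

b) For any $g$, the series $F_g(y_1,y_2,0,\dots,0)$ is the one attached to $(g_1,g_2)$ and the top left $2\times2$ block of $B$. This is the standard restriction property of scattering diagrams, cf.\ \cite{Mu1}, and we recall the reason. Setting $y_3=\dots=y_n=0$ deletes the walls whose normal vectors are not supported on $\{1,2\}$. The remaining diagram is consistent and has two incoming walls. By uniqueness \cite[Theorem 1.12]{GHKK} it is equivalent to the preimage of the rank two diagram under the projection to the first two coordinates. The broken lines which survive the substitution bend only at these walls. They project bijectively to the rank two broken lines, with the same coefficients.

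Therefore, if $\vartheta_g\in\LL$, setting $x_3=\dots=x_m=1$ turns $\vartheta_g$ into a greedy element. All monomials of $\vartheta_g$ lie in the set $x^gu^{\Z}v^{\Z}$, on which this substitution is injective. So $\vartheta_g=G(\mu)$ for some $\mu$.

c) Put $\mu=(f_1/x_1)^{a_1}(f_2/x_2)^{a_2}$. By a) and b), the product
$$
x_1'^{\,a_1}x_2'^{\,a_2}=\mu\,(1+v)^{a_1}(1+u)^{a_2}
$$
is a sum of elements $G(\nu)\in\LL$. There are no cancellations, so each $\nu$ equals $\mu u^pv^q$ with $p,q\ge0$. The monomial $\mu$ can then come only from $G(\mu)$. The lemma is proved.

\subsection{The basic product}

Suppose now that $bc\ge4$. After renumbering, $b\le c$. Put
$$
a=\begin{cases}1&\mbox{if } b\ge2,\\ 2&\mbox{if } b=1.\end{cases}
$$
Then $ab\ge2$ and $c\ge2a$. By Lemma \ref{local} there are elements
$$
P=G(\mu_P),\quad Q=G(\mu_Q)\ \in\LL
$$
such that $\mu_P$ and $\mu_Q$ have denominators $(1,a)$ and $(ab,c)$. Put $\mu=\mu_P\mu_Q$. Its denominator is $(ab+1,c+a)$. For the Kronecker seed $P$, $Q$ and $G(\mu)$ are $z$, $T_2$ and $T_3$.

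For $a_1,a_2\ge0$ the recursion (\ref{rec}) gives $e(p,0)=\binom{a_2}{p}$ and $e(0,q)=\binom{a_1}{q}$. For $P$ and $Q$ both sums in (\ref{rec}) vanish when $p,q\ge1$, except for $Q$ in the case $b=p=1$. In that case $e(1,1)=c$ and $e(1,q)=0$ for $q\ge2$. Thus
\begin{equation}\label{PQ}
\Phi_{1,a}=(1+u)^a+v,\qquad
\Phi_{ab,c}=(1+u)^c+(1+v)^{ab}-1+(a-1)c\,uv .
\end{equation}

\begin{proposition}\label{basic}
One has
$$
PQ=G(\mu)+\sum_{p,q\ge1}n_{p,q}\,G(\mu u^pv^q),\qquad n_{p,q}\ge0,\quad n_{a,1}>0,
$$
and all the terms which occur belong to $\LL$.
\end{proposition}

{\bf Proof}. As in the proof of Lemma \ref{local}c), $PQ$ is a sum of elements $G(\mu u^pv^q)\in\LL$, $p,q\ge0$, with multiplicities $n_{p,q}$, and $n_{0,0}=1$. The difference
$$
D=\Phi_{1,a}\Phi_{ab,c}-\Phi_{ab+1,c+a}
$$
is the sum of the remaining terms divided by $\mu$. It vanishes at $u=0$ and at $v=0$. So these terms have $p,q\ge1$. Below $e(p,q)$ are the coefficients of $\Phi_{ab+1,c+a}$.

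Let $a=1$. The coefficient of $uv$ in $\Phi_{1,1}\Phi_{b,c}$ is $b+c$, while $e(1,1)=\max(b+1,c+1)=c+1$. Hence $n_{1,1}=b-1>0$.

Let $a=2$, and put $h=c+2\ge6$. The coefficient of $v$ in $\Phi_{1,2}\Phi_{2,c}$ is
$$
(1+u)^2(2+cu)+(1+u)^c=3+2h\,u+\Bigl(\binom h2+1\Bigr)u^2+\dots
$$
The recursion gives
$$
e(1,1)=\max(6,2h)=2h,\qquad e(2,1)=\max\Bigl(4h-9,\binom h2\Bigr)=\binom h2 .
$$
The last equality holds since $\binom h2-4h+9=(h-3)(h-6)/2\ge0$. So $uv$ and $u^2v$ have coefficients $0$ and $1$ in $D$. Hence $n_{1,1}=0$ and $n_{2,1}=1$. The proposition is proved.

\section{Two filtrations of one tensor product}\label{s4}

We now prove Theorem \ref{main}. Let $\CC$ be a theta categorification of a cluster algebra of infinite type. By \cite[Theorem 1.8]{FZ} some seed has mutable indices $i,j$ with $|b_{ij}b_{ji}|\ge4$. We take it as the initial seed, and use the notation of Section \ref{s3}.

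We apply Section \ref{s2} to the relation $x_2x_2'=f_2+f_2u$, with $f=f_2$. The neutral monomials are the monomials in the $x_i$, $i\ne2$. Replacing $\CC$ by the opposite category if necessary, we may assume that $X\ot X'$ has a subobject of class $f$.

\paragraph{Expansion in cluster monomials.}
For a Laurent monomial $\nu$ in which $x_2$ has exponent $k$, put
$$
\langle\nu\rangle=\nu\,(1+u)^{[-k]_+}.
$$
Different $\nu$ give different elements. If $w$ is a sufficiently divisible neutral monomial, then by (\ref{exch}) the element $\langle w\nu\rangle=w\langle\nu\rangle$ is a cluster monomial. It is a neutral monomial times $x_2^k$ if $k\ge0$, and times $x_2'^{\,-k}$ if $k\le0$.

By (\ref{div}), every $G(\nu)$ is an integral linear combination of the elements $\langle\nu u^iv^j\rangle$ with $i,j\ge0$. In particular (\ref{PQ}) gives
\begin{equation}\label{exp}
\begin{split}
P&=\langle\mu_P\rangle+\langle\mu_Pv\rangle,\\
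Q&=\langle\mu_Q\rangle+\sum_{q=1}^{ab}\binom{ab}{q}\langle\mu_Qv^q\rangle+(a-1)c\,\langle\mu_Quv\rangle .
\end{split}
\end{equation}
The monomial $\mu u^av$ has denominator $(1,a)$, just as $\mu_P$. So
\begin{equation}\label{low}
G(\mu u^av)=\langle\mu u^av\rangle+\langle\mu u^av^2\rangle .
\end{equation}

Fix a neutral monomial $w$ which turns into cluster monomials all terms in the expansions of $P$, of $Q$, and of the summands in Proposition \ref{basic}. Let ${\bf W},{\bf P},{\bf Q}$ be simple objects of classes $w,P,Q$. Define an object $M$, an exact functor $E$, and elements $S_{p,q}$ by
$$
M={\bf P}\ot{\bf Q},\qquad E(N)={\bf W}\ot N\ot{\bf W},\qquad S_{p,q}=\langle w^2\mu u^pv^q\rangle .
$$
The composition factors of $E(M)$ have classes of the form $S_{p,q}$. We say that an object {\it contains} $S_{p,q}$ if it has a composition factor of this class.

\paragraph{The filtration coming from the two factors.}

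\begin{lemma}\label{order}
a) A subobject of $E(M)$ which contains $S_{a,1}$ contains $S_{0,1}$.

b) A quotient of $E(M)$ which contains $S_{a,2}$ contains $S_{0,2}$.
\end{lemma}

{\bf Proof}. Composition series of ${\bf W}\ot{\bf P}$ and ${\bf Q}\ot{\bf W}$ give a filtration of $E(M)$. Its graded pieces are the products $Y_1\ot Y_2$ of their composition factors. Here $[Y_i]=\langle w\nu_i\rangle$, where $\langle\nu_1\rangle$ and $\langle\nu_2\rangle$ are terms of $P$ and $Q$ in (\ref{exp}). The table lists all pieces which contain some $S_{p,1}$ or $S_{p,2}$. The rows marked by $*$ are present only for $a=2$.
$$
\begin{array}{ll|c|ll}
\nu_1&\nu_2&\mbox{exponents of }x_2&[Y_1\ot Y_2]\\ \hline
\mu_P&\mu_Qv&(-a,\,0)&S_{0,1}\\
\mu_P&\mu_Quv&(-a,\,0)&S_{1,1}&*\\
\mu_Pv&\mu_Q&(c-a,\,-c)&\sum_p\binom{c-a}{p}S_{p,1}\\ \hline
\mu_Pv&\mu_Qv&(c-a,\,0)&S_{0,2}\\
\mu_Pv&\mu_Quv&(c-a,\,0)&S_{1,2}&*\\
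\mu_P&\mu_Qv^2&(-a,\,c)&\sum_p\binom{a}{p}S_{p,2}
\end{array}
$$

The class $S_{a,1}$ appears only in the third row. There the power of $x_2$ is on the left and the power of $x_2'$ is on the right. By Proposition \ref{socle}, every simple subobject of this piece has class $S_{0,1}$. A subobject of $E(M)$ inherits a filtration whose graded pieces are subobjects of the objects $Y_1\ot Y_2$. If it contains $S_{a,1}$, it induces a non-zero subobject of the piece in the third row. So it contains $S_{0,1}$.

The class $S_{a,2}$ appears only in the last row, where the powers of $x_2$ and $x_2'$ come in the opposite order. By Proposition \ref{socle}, every simple quotient of such a piece has class $S_{0,2}$. A quotient of $E(M)$ containing $S_{a,2}$ induces a non-zero quotient of one of these pieces. So it contains $S_{0,2}$. The lemma is proved.

\paragraph{The filtration coming from the product.}
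All terms in Proposition \ref{basic} are classes of simple objects. So that formula lists the composition factors of $M$. Choose subobjects
$$
M'\subset M''\subset M,\qquad [M''/M']=G(\mu).
$$
Every composition factor of $M'$ or of $M/M''$ has class $G(\mu u^pv^q)$ with $p\ge1$. Its image under $E$ contains only classes $S_{i,j}$ with $i\ge p$. Hence $E(M')$ does not contain $S_{0,1}$, and $E(M/M'')$ does not contain $S_{0,2}$. By Lemma \ref{order},
$$
E(M')\ \mbox{does not contain}\ S_{a,1},\qquad
E(M/M'')\ \mbox{does not contain}\ S_{a,2}.
$$

On the other hand $n_{a,1}>0$. So $M'$ or $M/M''$ has a composition factor of class $G(\mu u^av)$. By (\ref{low}), its image under $E$ contains both $S_{a,1}$ and $S_{a,2}$. This is a contradiction. Theorem \ref{main} is proved.

\section{Bracelets}\label{s5}

Let $\CC$ be a monoidal category with $K(\CC)=\Sk(\Sigma)$ whose simple objects are the bracelets. In each case of Theorem \ref{surf} we produce a theta categorification of infinite type, contradicting Theorem \ref{main}.

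\subsection{Surfaces with marked points}

In case a) the arcs generate a cluster algebra inside $\Sk(\Sigma)$, with the boundary arcs frozen \cite{Mu2}. It is of infinite type, since there are infinitely many arcs. By the main theorem of \cite{MQ}, its theta functions are exactly the bracelets multiplied by Laurent monomials in the boundary arcs, and these elements are linearly independent. A product of arcs lies in $\Sk(\Sigma)$, so only bracelets occur in its expansion. Thus $\CC$ is a theta categorification.

\subsection{Surfaces of positive genus}

In case b) there are no arcs. We obtain cluster variables by passing to an associated graded category.

\paragraph{Leading terms.}
The surface contains a one-holed torus $\Sigma_0$ whose boundary $\partial$ is not contractible. The homomorphism $\Sk(\Sigma_0)\to\Sk(\Sigma)$ sends different bracelets to different bracelets.

Let $z$ and $\xi_j$ be the simple loops on $\Sigma_0$ with homology classes $(0,1)$ and $(1,j)$. By \cite{BP}, $\Sk(\Sigma_0)$ is the polynomial ring $\Z[z,\xi_0,\xi_1]$, and
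$$
z\xi_j=\xi_{j-1}+\xi_{j+1},\qquad
\partial=t+2-z^2,\quad\mbox{where } t=z\xi_0\xi_1-\xi_0^2-\xi_1^2 .
$$
Grade this ring by $\deg z=0$ and $\deg\xi_0=\deg\xi_1=1$. Then all $\xi_j$ are homogeneous of degree $1$. The leading term of $\partial$, that is, its component of top degree, is $t$. The linear recursion implies
\begin{equation}\label{kron}
\xi_{j-1}\xi_{j+1}=\xi_j^2+t .
\end{equation}
These are the exchange relations of the Kronecker seed with one frozen variable $t$.

For coprime $k,l\ge0$, the simple loop of class $k(1,j)+l(1,j+1)$ has leading term $\xi_j^k\xi_{j+1}^l$. This follows by induction on $k+l$. Indeed, if $k,l\ge1$, this class is a sum $\gamma+\gamma'$ of two primitive classes in the same cone with intersection number one. The product of the loops $\gamma$ and $\gamma'$ is the sum of the loops $\gamma+\gamma'$ and $\gamma-\gamma'$, and the last one has smaller degree.

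The polynomials $T_d$ are monic. So the leading terms of the bracelets on $\Sigma_0$ are
\begin{equation}\label{lead}
t^r\xi_j^k\xi_{j+1}^l,\qquad t^r\,T_d(z),\qquad\quad r,k,l\ge0,\quad d\ge1,
\end{equation}
and different bracelets have different leading terms. By \cite{SZ}, \cite{LLZ} the greedy elements for $b=c=2$ are the cluster monomials and the $T_d(z)$. By homogeneity, the elements (\ref{lead}) with $r\in\Z$ are therefore exactly the elements $G(\mu)$ of the seed (\ref{kron}). In particular they are linearly independent.

Consequently an element of $\Sk(\Sigma_0)$ of degree $\le i$ is a combination of bracelets of degree $\le i$, and the elements (\ref{lead}) form a basis of $\Z[z,\xi_0,\xi_1]$. This ring contains all products of the $\xi_j$ and $t$. By Lemma \ref{local}b) and linear independence, the set $\TT$ of the seed (\ref{kron}) is contained in the list (\ref{lead}).

\paragraph{The associated graded category.}
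Let $\CC_i\subset\CC$ be the Serre subcategory of objects whose composition factors are bracelets on $\Sigma_0$ of degree $\le i$. Then $\CC_{-1}=0$ and $\CC_i\ot\CC_j\subset\CC_{i+j}$. The tensor product is exact in each variable, so it descends, with its associativity and unit constraints, to the direct sum of Serre quotients
$$
{\rm gr}\,\CC=\bigoplus_{i\ge0}\CC_i/\CC_{i-1}.
$$
This is a monoidal category in our sense. The ring $K({\rm gr}\,\CC)$ is the associated graded ring of $\Sk(\Sigma_0)$, that is, $\Z[z,\xi_0,\xi_1]$. The classes of its simple objects are the leading terms (\ref{lead}). So ${\rm gr}\,\CC$ is a theta categorification of the Kronecker cluster algebra (\ref{kron}). Theorem \ref{surf} is proved.

\begin{thebibliography}{KKKO2}

\bibitem[AKS]{AKS} D. Allegretti, H. K. Kim, P. Shan, {\it On Coulomb branches arising from surfaces of genus one}, arXiv:2612.48339.

\bibitem[BP]{BP} D. Bullock, J. Przytycki, {\it Multiplicative structure of Kauffman bracket skein module quantizations}, Proc. Amer. Math. Soc. 128 (2000).

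\bibitem[CGM]{CGM} M. W. Cheung, M. Gross, G. Muller, G. Musiker, D. Rupel, S. Stella, H. Williams, {\it The greedy basis equals the theta basis: a rank two haiku}, J. Combin. Theory Ser. A 145 (2017).

\bibitem[DM]{DM} B. Davison, T. Mandel, {\it Strong positivity for quantum theta bases of quantum cluster algebras}, Invent. Math. 226 (2021).

\bibitem[FG]{FG} V. Fock, A. Goncharov, {\it Cluster ensembles, quantization and the dilogarithm}, Ann. Sci. \'Ec. Norm. Sup\'er. 42 (2009).

\bibitem[FZ]{FZ} S. Fomin, A. Zelevinsky, {\it Cluster algebras II: finite type classification}, Invent. Math. 154 (2003).

\bibitem[FrG]{FrG} C. Frohman, R. Gelca, {\it Skein modules and the noncommutative torus}, Trans. Amer. Math. Soc. 352 (2000).

\bibitem[GHKK]{GHKK} M. Gross, P. Hacking, S. Keel, M. Kontsevich, {\it Canonical bases for cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem[HL]{HL} D. Hernandez, B. Leclerc, {\it Cluster algebras and quantum affine algebras}, Duke Math. J. 154 (2010).

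\bibitem[KKKO1]{KKKO1} S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, {\it Simplicity of heads and socles of tensor products}, Compos. Math. 151 (2015).

\bibitem[KKKO2]{KKKO2} S.-J. Kang, M. Kashiwara, M. Kim, S.-j. Oh, {\it Monoidal categorification of cluster algebras}, J. Amer. Math. Soc. 31 (2018).

\bibitem[LLZ]{LLZ} K. Lee, L. Li, A. Zelevinsky, {\it Greedy elements in rank 2 cluster algebras}, Selecta Math. 20 (2014).

\bibitem[MQ]{MQ} T. Mandel, F. Qin, {\it Bracelets bases are theta bases}, arXiv:2301.11101.

\bibitem[Mu1]{Mu1} G. Muller, {\it The existence of a maximal green sequence is not invariant under quiver mutation}, Electron. J. Combin. 23 (2016).

\bibitem[Mu2]{Mu2} G. Muller, {\it Skein and cluster algebras of marked surfaces}, Quantum Topol. 7 (2016).

\bibitem[N]{N} H. Nakajima, {\it Quiver varieties and cluster algebras}, Kyoto J. Math. 51 (2011).

\bibitem[Pos]{Pos} {\it Proof of Thurston's positivity conjecture}, preprint, arXiv:2612.36669.

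\bibitem[Q]{Q} F. Qin, {\it Cluster algebras and their bases}, arXiv:2108.09279.

\bibitem[QS]{QS} F. Qin, C. Shen, {\it Band bases as common triangular bases in cluster algebras from surfaces}, arXiv:2606.02164.

\bibitem[QW]{QW} H. Queffelec, P. Wedrich, {\it Khovanov homology and categorification of skein modules}, Quantum Topol. 12 (2021).

\bibitem[SZ]{SZ} P. Sherman, A. Zelevinsky, {\it Positivity and canonical bases in rank 2 cluster algebras of finite and affine types}, Mosc. Math. J. 4 (2004).

\bibitem[T]{T} D. Thurston, {\it A positive basis for surface skein algebras}, Proc. Natl. Acad. Sci. USA 111 (2014); arXiv:1310.1959.

\end{thebibliography}
\end{document}
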